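\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\newtheorem{ques}[lema]{Question}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{The order of the free metabelian Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest metabelian group $M(d,n)$ with $d$ generators and exponent $n$ is finite. We give a closed formula for its order when $d=2$, valid for every $n$. For each fixed $d\ge 2$ we show that $\log |M(d,n)|$ has order of magnitude $n^d\log n$, and for each fixed composite $n$ we find its asymptotic value as $d$ grows. The proof of the formula compares volumes of lattices of cycles in the square grid of a torus.
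\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be the free group of rank $d\ge 2$ and let $n\ge 2$. The \textit{free metabelian Burnside group} $M(d,n)=F/F''F^n$ is the quotient of the Burnside group $B(d,n)$ by its second derived subgroup. It is finite for all $d$ and $n$, so what remains of Burnside's problem in the metabelian case is to find its order. We do this for two generators and every exponent. We prove in Theorem \ref{main} that
$$|M(2,n)|=n^{\frac{n^2}{2}+3}\prod_{q} p^{-\left(\frac{n^2}{2q}+p\right)\frac{q-1}{p-1}},$$
where $q=p^k$ runs over the prime powers in the factorization of $n$. For example, $|M(2,16)|=2^{374}$ and $|M(2,27)|=3^{888}$.

The groups of prime exponent were described by Meier-Wunderli \cite{Mei} in 1951. For prime power exponent much is known about the nilpotency class, by work of Bachmuth, Heilbronn and Mochizuki \cite{BHM}, Gupta, Newman and Tobin \cite{GNT}, and Dark and Newell \cite{DN}. The order has been harder to obtain. It was computed for exponents $4$, $8$ and $9$ and small $d$ by Gupta and Tobin \cite{GT}, Hermanns \cite{Her} and Newman \cite{New}. Newman also proved that $|M(2,16)|\le 2^{376}$ and that, for $n=p^k$,
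\begin{equation}\label{newman}
p^{1+d(k-1)+(d-1)(n/p)^d}\le |M(d,n)|\le n^{1+d+(d-1)n^d}.
\end{equation}
For $d=2$ and $n=2^k\ge 8$, Barmak \cite{Bar2} improved these estimates to
$$n^22^{\frac{5n^2}{16}-1}\le |M(2,n)|\le n^{(n-1)^2}$$
by coloring the squares of the integer grid. These are the best earlier bounds we know for such exponents. Section 2 of \cite{Bar2} surveys the problem. It records that the order is open for general prime powers, and that even for $d=p=2$ it was unknown which side of (\ref{newman}) is asymptotically nearer to the truth.

We answer this last question in every rank, and the answer depends on which parameter grows. If the exponent is fixed, the lower bound is nearer. In Theorem \ref{rank} we prove that for composite $n$ and a prime $p$ dividing $n$, the exponent of $p$ in $|M(d,n)|$ is asymptotic to
$$(d-1)\binom{d+p-2}{d}\left(\frac np\right)^d$$
as $d\to\infty$. If the rank is fixed, it is the upper bound which has the correct order of magnitude, in logarithmic terms. Theorem \ref{exponent} implies that
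$$\frac{d-1}{d!}=\liminf_{n\to\infty}\frac{\log |M(d,n)|}{n^d\log n}\le \limsup_{n\to\infty}\frac{\log |M(d,n)|}{n^d\log n}\le \frac{d-1}{d}.$$
For $d\ge 3$ we do not obtain an exact formula, and we do not know whether the limit exists.

In Section \ref{seccurves} we describe $M(d,n)'$ as a quotient of the lattice of cycles in the Cayley graph of $(\Z/n)^d$. The relations coming from $n$-th powers are multiples of the cycles which are invariant under cyclic groups of translations. This reduces the problem to prime power exponents.

Section \ref{sectwo} contains the proof of the formula. For $d=2$ and $n=p^k$ the relations span the same lattice as the cycles invariant under subgroups of order $n$. These subgroups can be listed in such a way that the volume of the lattice is computed one subgroup at a time. Each step involves the number of spanning trees of a graph. These numbers are complicated, but their complicated factors cancel.

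Sections \ref{secrank} and \ref{secexp} deal with large rank and large exponent. They are independent of Section \ref{sectwo} and of each other, apart from Corollary \ref{prime}.

\section{Curves in a torus and the cyclotomic ideal}\label{seccurves}

Let $x_1,\ldots,x_d$ be a basis of $F$, let $N=F'F^n$ and let $G=G(d,n)=F/N\simeq (\Z/n)^d$. We write $G$ multiplicatively. The class of $w\in F$ is denoted by $\overline w$, although we omit the bar for the generators. For $H\le G$, let $F_H$ be the preimage of $H$ in $F$ and let $S_H=\sum_{h\in H}h\in\Z[G]$. We put $G[m]=\{g\in G \mid g^m=1\}$ and
$$\nu_m(g)=1+g+\ldots+g^{m-1}.$$
If $X$ is a $\Z[G]$-module, $X^H$ is the submodule of elements fixed by $H$. For $D\le H$, the map $\tr_D^H:X^D\to X^H$ is the sum of the translates by a set of representatives of $H/D$.

The Cayley graph $\Gamma$ of $G$ is the grid of a $d$-dimensional torus. It has an edge $ge_i$ from $g$ to $gx_i$ for each $g\in G$ and each $i$. Its $1$-chains form the free $\Z[G]$-module $C$ with basis $e_1,\ldots,e_d$. We denote by $A=A(d,n)\subseteq C$ the submodule of cycles.

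A word $w\in F$ traces a curve in $\Gamma$ from $1$ to $\overline w$, and we call $c(w)\in C$ the chain of this curve. We have $c(uw)=c(u)+\overline u\,c(w)$, and therefore
\begin{equation}\label{power}
c(w^n)=\nu_n(\overline w)\,c(w).
\end{equation}
Since $\pi_1(\Gamma)=N$, the map $c$ induces an isomorphism of $\Z[G]$-modules $N/N'\to A$. This is the classical Magnus embedding. For $d=2$ and $w\in F'$, the cycle $c(w)$ is the boundary of the projection to the torus of Barmak's winding invariant of $w$ \cite{Bar1}, which is the form in which these curves are used in \cite{Bar2}.

\begin{defi}
Let $E$ be a finite abelian group of exponent $m$ and let $X$ be a $\Z[E]$-module. We define
$$T_E(X)=\sum_{\substack{H\le E\\ H \text{ cyclic}}}\frac{m}{|H|}\,X^H.$$
The ideal $K=K(d,n)=T_G(\Z[G])$ is the \textit{cyclotomic ideal}. We put $\Lambda(d,n)=\Z[G]/K$. If $q$ is a power of the prime $p$, we write $\ell(d,q)=\log_p|\Lambda(d,q)|$.
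\end{defi}

The trivial subgroup shows that $mX\subseteq T_E(X)$. Since $\Z[G]^H=S_H\Z[G]$, the ideal $K$ is generated by the elements $\nu_n(g)$ with $g\in G$. It was introduced in this form by Bachmuth and Mochizuki \cite{BM}.

\begin{lema}\label{fixed}
Let $H\le G$.

(i) The map $w\mapsto S_Hc(w)$ is a homomorphism from $F_H$ onto $A^H$, and $A^H$ is isomorphic to the group of cycles of $\Gamma/H$.

(ii) If $H=H_1H_2$ and $X$ is $\Z[G]$ or $A$, then $X^H=\tr_{H_1}^HX^{H_1}+\tr_{H_2}^HX^{H_2}$.
\end{lema}
\begin{proof}
The group $H$ acts freely on the vertices and on the edges of $\Gamma$. Sending a cell of $\Gamma/H$ to the sum of the cells above it identifies the chain complex of $\Gamma/H$ with the complex of $H$-invariant chains of $\Gamma$. Under this identification $S_Hc(w)$ is the chain of the curve of $w$ in $\Gamma/H$. Since $\pi_1(\Gamma/H)=F_H$, we obtain (i).

Part (ii) is clear for $\Z[G]$. For $A$ it follows from (i), because $F_H=F_{H_1}F_{H_2}$ and $\tr_{H_i}^H(S_{H_i}c(w))=S_Hc(w)$ for $w\in F_{H_i}$.
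\end{proof}

\begin{prop}\label{derived}
There is an isomorphism $M(d,n)'\simeq A/T_G(A)$, and $KA\subseteq T_G(A)\subseteq KC$. In particular $M(d,n)'$ is a $\Lambda(d,n)$-module. It is generated by the classes of the $\binom d2$ cycles
$$c_{ij}=c([x_i,x_j])=(x_i-1)e_j-(x_j-1)e_i,\qquad i<j.$$
\end{prop}
\begin{proof}
The group $M(d,n)'=N/F''F^n$ is abelian, so $N'\le F''F^n$. Since $F''\le N'$, we have $F''F^n=N'F^n$. Thus $M(d,n)'$ is the quotient of $A$ by the subgroup generated by the cycles $c(w^n)$ with $w\in F$.

If $\overline w$ generates $H$, Equation (\ref{power}) says that $c(w^n)=\frac n{|H|}S_Hc(w)$. The elements of $F$ which map to a given generator of $H$ form a coset of $N$, and this coset generates $F_H$. By Lemma \ref{fixed} (i), the corresponding cycles $c(w^n)$ generate $\frac n{|H|}A^H$. Hence the subgroup above is $T_G(A)$.

The inclusion $T_G(A)\subseteq KC$ follows from (\ref{power}), and $KA\subseteq T_G(A)$ follows from $S_HA\subseteq A^H$. Finally, $M(d,n)'$ is the normal closure of the commutators $[x_i,x_j]=x_ix_jx_i^{-1}x_j^{-1}$.
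\end{proof}

\begin{lema}\label{restriction}
Let $m\ge 2$ be a divisor of $n$, let $E=G[m]$ and let $t=(n/m)^d$. For a suitable identification of $E$ with $G(d,m)$ there are isomorphisms of $\Z[E]$-modules
$$\Z[G]\simeq \Z[E]^t,\qquad A(d,n)\simeq A(d,m)\oplus\Z[E]^{(d-1)(t-1)}.$$
\end{lema}
\begin{proof}
The first isomorphism holds because $|G:E|=t$. By the Schreier formula $F_E$ is free of rank $r=1+(d-1)t$. Every basis of $F_E/F_E'$ lifts to a basis of $F_E$. By the Smith normal form, $F_E$ has then a basis whose first $d$ elements map to a basis of $E\simeq(\Z/m)^d$ and whose remaining elements map to $1$. The Cayley graph of $E$ for these $r$ generators has fundamental group $N$. It is the grid of $G(d,m)$ with $r-d=(d-1)(t-1)$ loops attached at each vertex. Its first homology group is $N/N'$, which gives the second isomorphism.
\end{proof}

We write $v_p(a)$ for the exponent of the prime $p$ in the positive integer $a$.

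\begin{prop}\label{reduction}
Let $q=p^k$ with $k=v_p(n)\ge 1$, and let $t=(n/q)^d$. Then $v_p|\Lambda(d,n)|=t\,\ell(d,q)$ and
$$v_p|M(d,n)|=v_p|M(d,q)|+(d-1)(t-1)\,\ell(d,q).$$
\end{prop}
\begin{proof}
Let $E=G[q]$ and let $X$ be $\Z[G]$ or $A$. The finite group $X/T_G(X)$ is annihilated by $n$, so its $p$-part is $X/(T_G(X)+qX)$. If $H\le G$ is cyclic, then $X^H\subseteq X^{H\cap E}$ and $q/|H\cap E|$ divides $n/|H|$. Thus $T_G(X)+qX\subseteq T_E(X)$. On the other hand $\frac nqT_E(X)\subseteq T_G(X)$ and $\frac nq$ is prime to $q$. Therefore $T_G(X)+qX=T_E(X)$. Now apply Lemma \ref{restriction} and Proposition \ref{derived}, and recall that the abelianization of $M(d,n)$ has order $n^d$.
\end{proof}

\section{Two generators and spanning trees}\label{sectwo}

Throughout this section $d=2$. Until Theorem \ref{main}, $n=q=p^k$ is a prime power, $X$ is one of the modules $\Z[G]$ and $A$, and
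$$s=\frac{q-1}{p-1}.$$

\subsection{Subgroups of order $q$}

We say that $H\le G$ has \textit{type} $(a,b)$ if $H\simeq \Z/p^a\times\Z/p^b$ with $a\ge b\ge 0$. Such a subgroup contains $G[p^j]$ if and only if $j\le b$. If $b\ge 1$, it has $p+1$ maximal subgroups. When $a>b$, one of them has type $(a-1,b)$ and the other $p$ have type $(a,b-1)$. When $a=b$, all of them have type $(a,b-1)$.

Recall that $\Z^2$ has $1+p+\ldots+p^j$ subgroups of index $p^j$. Therefore $G$ has $ps+1$ subgroups of order $q$ and $s$ subgroups of order $pq$.

\begin{lema}\label{orderq}
$T_G(X)=\sum\limits_{|H|=q}X^H$.
\end{lema}
\begin{proof}
Let $D\le G$ be a subgroup of order less than $q$, of type $(a,b)$ say. Every element of $D$ is a $p$-th power in $G$, so $D^*=\{g\in G\mid g^p\in D\}$ has type $(a+1,b+1)$ and $D^*/D\simeq(\Z/p)^2$. The maximal subgroups of $D^*$ are the $p+1$ subgroups strictly between $D$ and $D^*$. Each nontrivial element of $D^*/D$ lies in exactly one subgroup of order $p$. Hence, for $y\in X^D$,
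\begin{equation}\label{pencil}
\sum_{D<H<D^*}\tr_D^Hy=py+\tr_D^{D^*}y.
\end{equation}
In particular $pX^D\subseteq\sum_{D<H<D^*}X^H$. By downward induction on $|D|$, the group $\frac q{|D|}X^D$ is contained in $\sum_{|H|=q}X^H$ whenever $|D|\le q$. This gives one inclusion.

For the other we prove that $\frac q{|H|}X^H\subseteq T_G(X)$ for every subgroup $H$ of type $(a,b)$ with $|H|\le q$, by induction on $b$. For $b=0$ this is the definition. Let $b\ge 1$ and let $D$ be a maximal subgroup of $H$ of type $(a,b-1)$. Then $D^*$ has type $(a+1,b)$. One of its maximal subgroups is $H$, and the others have type $(a+1,b-1)$ and order $|H|$.

Let $y\in X^D$ and multiply (\ref{pencil}) by $q/|H|$. The term $py$ becomes $\frac q{|D|}y$, which lies in $T_G(X)$ by induction. The same holds for the terms coming from the subgroups of type $(a+1,b-1)$. It also holds for the term coming from $\tr_D^{D^*}y$, since this element is fixed by those subgroups. Thus $\frac q{|H|}\tr_D^HX^D\subseteq T_G(X)$. There are at least two choices for $D$, and two different choices generate $H$. Lemma \ref{fixed} (ii) completes the induction.
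\end{proof}

List the subgroups of order $q$ as $H_0,H_1,\ldots,H_{ps}$ so that their exponents do not decrease. If there is a subgroup of order $q$ and type $(a,a)$, it is $G[p^a]$ and it comes first. So for $i\ge 1$ the group $H_i$ has type $(a,b)$ with $a>b$. We define $H_i^+=H_i\,G[p^{b+1}]$. This subgroup has type $(a,b+1)$ and order $pq$.

\begin{lema}\label{tree}
The following hold.

(i) For every $i\ge 1$ there exists $j<i$ with $H_j\le H_i^+$.

(ii) If $j<i$, then $H_i^+\le H_iH_j$.

(iii) Each subgroup of order $pq$ equals $H_i^+$ for exactly $p$ values of $i\ge 1$.
\end{lema}
\begin{proof}
Let $H_i$ have type $(a,b)$. If $a>b+1$, then $H_i^+$ has a subgroup of type $(a-1,b+1)$, which precedes $H_i$. If $a=b+1$, then $p^a$ is the least exponent in the list and $H_i^+=G[p^a]$ contains $H_0$. This proves (i).

If $j<i$, the group $H_iH_j$ has exponent $p^a$ and order greater than $q$. Hence it contains $G[p^{b+1}]$, and (ii) follows.

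A subgroup $Y$ of order $pq$ has type $(a,b+1)$ with $a+b=k$ and $b\ge 0$. For $i\ge 1$ we have $H_i^+=Y$ if and only if $H_i$ is a maximal subgroup of $Y$ of type $(a,b)$. If $a>b+1$ there are $p$ such subgroups, and $H_0$ is not one of them. If $a=b+1$ there are $p+1$, and $H_0$ is one of them.
\end{proof}

\subsection{Volumes}

Give $\Z[G]$ and $C$ the inner products for which the vertices and the edges of $\Gamma$ are orthonormal bases. They are $G$-invariant. For a lattice $U$ in a Euclidean space, $\disc U$ denotes the determinant of the Gram matrix of a basis. If $U_0\subseteq U$ has finite index, then $\disc U_0=|U:U_0|^2\disc U$. If $\pi$ is an orthogonal projection and $U\cap \ker\pi$ spans the kernel of $\pi$ on the real span of $U$, then
\begin{equation}\label{volume}
\disc U=\disc(U\cap\ker\pi)\cdot\disc \pi(U).
\end{equation}

\begin{prop}\label{product}
We have
$$\disc T_G(X)=\prod_{|H|=q}\disc X^H\Big/\prod_{|H|=pq}(\disc X^H)^p.$$
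Moreover, for every complex character $\chi$ of $G$,
\begin{equation}\label{count}
\#\{H\le\ker\chi : |H|=q\}-p\,\#\{H\le\ker\chi : |H|=pq\}=1.
\end{equation}
\end{prop}
\begin{proof}
Let $V=X\otimes\R$ and $U_i=\sum_{j\le i}X^{H_j}$. For $i\ge 1$, let $W_i$ be the orthogonal complement of $V^{H_i^+}$ in $V^{H_i}$, and let $\pi_i$ be the orthogonal projection onto $W_i$.

We claim that $W_i$ is orthogonal to $V^{H_j}$ for $j<i$. The projection of $y\in W_i$ onto $V^{H_j}$ is its average over $H_j$. Since $y$ is fixed by $H_i$, this is also its average over $H_iH_j$. The average of $y$ over $H_i^+$ is zero, so the claim follows from Lemma \ref{tree} (ii).

Thus $\pi_i$ vanishes on $U_{i-1}$. Its kernel on $X^{H_i}$ is $X^{H_i^+}$, which is contained in $U_{i-1}$ by Lemma \ref{tree} (i). Hence $U_i\cap\ker\pi_i=U_{i-1}$ and $\pi_i(U_i)=\pi_i(X^{H_i})$, and the real span of $U_i$ is the orthogonal sum of $W_i$ and the span of $U_{i-1}$. Applying (\ref{volume}) to $U_i$ and to $X^{H_i}$ we get
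$$\frac{\disc U_i}{\disc U_{i-1}}=\disc\pi_i(X^{H_i})=\frac{\disc X^{H_i}}{\disc X^{H_i^+}}.$$
Multiply these equations for $1\le i\le ps$. The first statement follows from Lemmas \ref{orderq} and \ref{tree} (iii).

Since $U_{ps}=T_G(X)$ contains $qX$, we have also shown that
$$V=V^{H_0}\oplus W_1\oplus\ldots\oplus W_{ps}$$
as $G$-modules. Take $X=\Z[G]$. Then $\chi$ occurs once in the complexification of $V$, and it occurs in that of $V^H$ precisely when $H\le \ker\chi$. Comparing multiplicities gives (\ref{count}).
\end{proof}

We need two standard facts about a finite connected graph with $m$ vertices, possibly with loops and multiple edges. Its number $\tau$ of spanning trees is the discriminant of its lattice of integral cycles, when the edges are taken as an orthonormal basis of the $1$-chains \cite{BHN}. By Kirchhoff's theorem, $m\tau$ is the product of the nonzero eigenvalues of its Laplacian.

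The cancellation in the next proof is an instance of the Brauer--Kuroda relations for spanning trees of graph covers \cite{HMSV,Miz}. Alternating products of discriminants of fixed sublattices are also familiar as regulator constants \cite{DD}. Proposition \ref{product} is what identifies one of these products with the index that we want.

\begin{prop}\label{primepower}
For $q=p^k$ we have $\ell(2,q)=\frac12q(kq-s)$ and
$$\log_p|M(2,q)|=\tfrac12q(kq-s)-ps+3k.$$
\end{prop}
\begin{proof}
Let $H\le G$ have index $m$. The sums of the cosets of $H$ form an orthogonal basis of $\Z[G]^H$, so $\disc\Z[G]^H=|H|^m$. Since $\disc\Z[G]=1$, Proposition \ref{product} gives
\begin{equation}\label{ell}
2\,\ell(2,q)=(ps+1)kq-ps(k+1)\frac qp=q(kq-s).
\end{equation}
Here we have used that $(p-1)s+1=q$.

The graph $\Gamma/H$ has $m$ vertices and $2m$ edges, so its lattice of cycles has rank $m+1$. The isomorphism of Lemma \ref{fixed} from this lattice to $A^H$ multiplies inner products by $|H|$. The Laplacian of $\Gamma/H$ is multiplication by $4-x_1-x_1^{-1}-x_2-x_2^{-1}$ on $\R[G/H]$. Its nonzero eigenvalues are the numbers
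$$\lambda_\chi=|\chi(x_1)-1|^2+|\chi(x_2)-1|^2,$$
where $\chi\ne 1$ runs over the characters of $G$ with $H\le\ker\chi$. Therefore
$$\disc A^H=\frac{|H|^{m+1}}{m}\prod_{\chi\ne 1,\ H\le\ker\chi}\lambda_\chi.$$
The factor $|H|^{m+1}/m$ is $p^{kq}$ if $|H|=q$. It is $p^{(k+1)q/p+2}$ if $|H|=pq$, and it is $p^{-2k}$ if $H$ is trivial.

We substitute these values in Proposition \ref{product}. By (\ref{count}), each $\lambda_\chi$ with $\chi\ne1$ appears in $\disc T_G(A)$ with exponent $1$, exactly as it does in $\disc A$. So all of them cancel in the quotient $\disc T_G(A)/\disc A=|A:T_G(A)|^2$. Using (\ref{ell}) we obtain
\begin{align*}
2\log_p|A:T_G(A)|&=(ps+1)kq-ps\left((k+1)\frac qp+2\right)+2k\\
&=q(kq-s)-2ps+2k.
\end{align*}
By Proposition \ref{derived}, $|M(2,q)|=q^2|A:T_G(A)|$.
\end{proof}

\begin{teo}\label{main}
Let $n\ge 2$. If $p$ is a prime, $k=v_p(n)\ge 1$ and $q=p^k$, then the exponent of $p$ in $|M(2,n)|$ is
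$$k\left(\frac{n^2}{2}+3\right)-\left(\frac{n^2}{2q}+p\right)\frac{q-1}{p-1}.$$
No other prime divides $|M(2,n)|$.
\end{teo}
\begin{proof}
By Propositions \ref{reduction} and \ref{primepower},
$$v_p|M(2,n)|=\frac{n^2}{q^2}\cdot\frac{q(kq-s)}{2}-ps+3k,$$
which is the number in the statement. The last assertion holds because $M(2,n)$ is a finite group of exponent $n$.
\end{proof}

\begin{ej}
For $n=p$ prime the theorem gives $|M(2,p)|=p^{2+\binom{p-1}{2}}$, which is the classical value. Some other values are the following.
$$\begin{array}{c|cccccccc}
n&4&6&8&9&16&25&27&32\\ \hline
|M(2,n)|\rule{0pt}{2.6ex}&2^{10}&2^{10}3^{12}&2^{63}&3^{57}&2^{374}&5^{526}&3^{888}&2^{2017}
\end{array}$$
The orders for $n=4$ and $n=8$ agree with those found in \cite{GT} and \cite{Her}. Newman's upper bound for $n=16$ exceeds the true order by a factor of $4$.
\end{ej}

\section{Many generators}\label{secrank}

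We return to arbitrary $d\ge 2$. For an integer $t$, let $I_t\subseteq\Z[G]$ be the ideal generated by the elements $g^t-1$ with $g\in G$. It depends only on $\gcd(t,n)$, and it is generated by $x_1^t-1,\ldots,x_d^t-1$. The next lemma uses the elimination of terms by which solutions of linear functional equations are usually shown to be polynomials (see \cite{Sze}).

\begin{lema}\label{elimination}
$I_1I_2\cdots I_{n-1}\subseteq K$.
\end{lema}
\begin{proof}
Let $g_1,\ldots,g_{n-1}\in G$ and define $f(r)=\prod_{t=1}^{n-1}(g_t^{\,t-r}-1)$ for $r\in\Z$. Expanding the product, we see that $f$ is a $\Z[G]$-linear combination of functions of the form $r\mapsto h^r$ with $h\in G$. Hence $f(0)+f(1)+\ldots+f(n-1)\in K$. But $f(r)=0$ for $1\le r\le n-1$, so $f(0)=\prod_t(g_t^{\,t}-1)\in K$.
\end{proof}

As a consequence we recover the known description of the cyclotomic ideal for prime exponent.

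\begin{coro}\label{prime}
If $n=p$ is prime, then $K=(p)+I_1^{p-1}$ and $\ell(d,p)=\binom{d+p-2}{d}$.
\end{coro}
\begin{proof}
One inclusion follows from Lemma \ref{elimination}, and the other from the congruence $\nu_p(g)\equiv(g-1)^{p-1} \pmod p$. The monomials of degree at most $p-2$ in $x_1-1,\ldots,x_d-1$ form a basis of the quotient over $\Z/p$.
\end{proof}

In the rest of this section $n$ is fixed. The letter $\kappa$ and the implied constants denote numbers which depend only on $n$, and $\kappa$ may change from line to line.

\begin{prop}\label{rankpp}
Let $n=q=p^k$ with $k\ge 2$. Then
\begin{align*}
\ell(d,q)&=\ell(d,p)\,(q/p)^d+O\big(d^\kappa(q/p^2)^d\big),\\
\log_p|M(d,q)|&=(d-1)\,\ell(d,p)\,(q/p)^d+O\big(d^\kappa(q/p^2)^d\big).
\end{align*}
\end{prop}
\begin{proof}
Let $E=G[p]$ and $t=(q/p)^d$. Every nontrivial cyclic subgroup of $G$ contains a subgroup of $E$ of order $p$. Hence $T_G(X)\subseteq T_E(X)$ for every $\Z[G]$-module $X$. In particular $K$ is contained in $K_1=T_E(\Z[G])$, which is the ideal of $\Z[G]$ generated by the cyclotomic ideal of $\Z[E]$. By Corollary \ref{prime}, $K_1=(p)+J$ with $J=I_{q/p}^{\,p-1}$. By Lemma \ref{restriction}, $\log_p|\Z[G]/K_1|=t\,\ell(d,p)$.

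\textit{Step 1. The group $(K+J)/K$.} Among the ideals $I_1,\ldots,I_{q-1}$ there are $p-1$ which are equal to $I_{q/p}$, and all the others contain $I_{q/p^2}$. By Lemma \ref{elimination}, $(K+J)/K$ is annihilated by $I_{q/p^2}^{\,q-p}$. It is also annihilated by $q$, and it is generated as a module by at most $d^{p-1}$ elements. The additive group of $\Z[G]/I_{q/p^2}^{\,q-p}$ is generated by the products of one of $(q/p^2)^d$ coset representatives and a monomial of degree less than $q-p$ in the elements $x_i^{q/p^2}-1$. There are at most $d^q$ such monomials. Thus
$$\log_p|(K+J)/K|\le k\,d^{p+q}(q/p^2)^d.$$

\textit{Step 2. The group $K_1/(K+J)$.} Let $g\in G$ and $h=g^{q/p}$. Then $\nu_q(g)=\nu_{q/p}(g)\nu_p(h)$, and
$$\nu_p(h)=\sum_{i=0}^{p-1}\binom p{i+1}(h-1)^i\equiv p\big(1+(h-1)y\big)\pmod J$$
for some $y\in\Z[G]$. Since $h-1$ is nilpotent modulo $J$, the second factor is a unit modulo $J$. Therefore $p\,\nu_{q/p}(g)\in K+J$. The quotient of $\Z[G]$ by all the elements $\nu_{q/p}(g)$ is $\Lambda(d,q/p)$, because $\nu_{q/p}(g)$ divides $g^{q/p}-1$. So multiplication by $p$ maps $\Lambda(d,q/p)$ onto $K_1/(K+J)$.

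By Steps 1 and 2,
$$\log_p|K_1/K|\le k\,d^{p+q}(q/p^2)^d+\ell(d,q/p).$$
By Corollary \ref{prime} and induction on $k$, the right hand side is $O(d^\kappa(q/p^2)^d)$. This proves the first formula.

\textit{Step 3. The group $M'=M(d,q)'$.} Since $M'$ maps onto $A/T_E(A)$, Lemma \ref{restriction} gives
$$\log_p|M'|\ge(d-1)(t-1)\,\ell(d,p).$$
In the other direction, $|K_1M'|\le|K_1/K|^{\binom d2}$ by Proposition \ref{derived}. The group $M'/K_1M'$ is a quotient of $A/K_1A$. The module $A(d,p)$ is generated by the $\binom d2+d\le d^2$ cycles of the words $[x_i,x_j]$ and $x_i^p$. Hence, by Lemma \ref{restriction} again,
$$\log_p|A/K_1A|\le\big((d-1)(t-1)+d^2\big)\,\ell(d,p).$$
These three estimates and the equality $|M(d,q)|=q^d|M'|$ give the second formula.
\end{proof}

\begin{teo}\label{rank}
Let $n$ be composite and let $p$ be a prime divisor of $n$. Then, as $d\to\infty$,
$$v_p|M(d,n)|=(d-1)\binom{d+p-2}{d}\left(\frac np\right)^d\Big(1+O\big(d^\kappa2^{-d}\big)\Big).$$
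\end{teo}
\begin{proof}
If $p^2$ divides $n$, Propositions \ref{reduction} and \ref{rankpp} and Corollary \ref{prime} give the main term with an additive error $O(d^\kappa(n/p^2)^d)$. Otherwise, Proposition \ref{reduction} says that
$$v_p|M(d,n)|=\log_p|M(d,p)|+(d-1)\big((n/p)^d-1\big)\ell(d,p).$$
The first term is at most $d+\binom d2\ell(d,p)$ by Proposition \ref{derived}, and $n/p\ge 2$.
\end{proof}

\begin{ej}
For $p=2$ the binomial coefficient is $1$. Hence $\log_2|M(d,2^k)|$ is asymptotic to $(d-1)2^{(k-1)d}$ for each $k\ge 2$, and so it is asymptotic to the logarithm of Newman's lower bound (\ref{newman}). For odd $p$ the two logarithms differ by a factor which is asymptotic to $d^{p-2}/(p-2)!$.
\end{ej}

\section{Large exponents and roots of unity}\label{secexp}

In this section $d\ge 2$ is fixed, and the implied constants depend only on $d$. We first replace the group by the ring $\Lambda(d,n)$.

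\begin{lema}\label{compare}
$\log|M(d,n)|=(d-1)\log|\Lambda(d,n)|+O(n^{d-1}\log n)$.
\end{lema}
\begin{proof}
Write $\Lambda=\Lambda(d,n)$ and $M'=M(d,n)'$. The ring $\Lambda/(x_1-1)$ has at most $n^{n^{d-1}}$ elements. Since $T_G(A)\subseteq KC$, the coefficients of $e_2,\ldots,e_d$ define a module homomorphism $M'\to\Lambda^{d-1}$. The images of $c_{12},\ldots,c_{1d}$ generate $(x_1-1)\Lambda^{d-1}$. This gives the lower bound.

The submodule of $M'$ generated by $c_{12},\ldots,c_{1d}$ has at most $|\Lambda|^{d-1}$ elements. The identity
$$(x_1-1)c_{ij}=(x_i-1)c_{1j}-(x_j-1)c_{1i}$$
shows that the quotient of $M'$ by this submodule is a $\Lambda/(x_1-1)$-module with at most $\binom{d-1}2$ generators. This gives the upper bound.
\end{proof}

Suppose now that $n=q=p^k$. We work with coefficients in the ring $\Z_p$ of $p$-adic integers, and $K$ denotes the ideal of $\Z_p[G]$ generated by the elements $\nu_q(g)$. This does not change the finite ring $\Lambda(d,q)$.

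Let $\zeta$ be a primitive $q$-th root of unity and let $\OO=\Z_p[\zeta]$. This is a discrete valuation ring of rank $e=q(1-1/p)$ over $\Z_p$. We normalize its valuation by $v(p)=1$, so that $\log_p|\OO/\theta\OO|=e\,v(\theta)$. Let $G_0=\langle x_2,\ldots,x_d\rangle$, and let $\rho:\Z_p[G]\to\OO[G_0]$ be the surjective ring homomorphism which maps $x_1$ to $\zeta$ and fixes $G_0$. Define $\mu(q)$ by
$$\log_p|\OO[G_0]/\rho(K)|=e\,q^{d-1}\mu(q).$$

To estimate $\mu(q)$ we use the triangular decomposition of the Vandermonde matrix by Gaussian binomial coefficients. The same decomposition was used by Arsovski in his first proof of the $p$-adic Kakeya conjecture \cite{Ars} (see \cite[Appendix A]{Dha}).

\begin{lema}\label{chart}
$\dfrac k{d!}-\dfrac{3d}p\le\mu(q)\le\dfrac kd+\dfrac3p$.
\end{lema}
\begin{proof}
For $0\le j<q$ let $P_j(y)=\prod_{i=0}^{j-1}(y-\zeta^i)$ and $w_j=v(P_j(\zeta^j))$. For $0\le a<q$, the quotient $P_j(\zeta^a)/P_j(\zeta^j)$ is the Gaussian binomial coefficient $\binom aj_\zeta$. It lies in $\OO$, it vanishes for $a<j$ and it equals $1$ for $a=j$.

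We have $w_j=\sum_{i=1}^jv(1-\zeta^i)$, so $w_j\le w_{q-1}=v(q)=k$. Since $v(1-\zeta^i)=\gcd(i,q)/e$ for $0<i<q$,
$$w_j=\frac1e\sum_{r=0}^{k-1}\varphi(p^r)\left\lfloor\frac j{p^r}\right\rfloor,$$
where $\varphi$ is Euler's function. Without the integer parts this would be $\frac jq\big(k+\frac1{p-1}\big)$, and the integer parts subtract at most $\frac1{p-1}$. Thus $|w_j-kj/q|\le\frac1{p-1}$. Since $k/q\le1/p$, it follows that
\begin{equation}\label{linear}
|w_j-ku|\le\frac3p\qquad\text{for every }u\in\left[\frac jq,\frac{j+1}q\right].
\end{equation}

The products $P_{\mathbf j}=P_{j_2}(x_2)\cdots P_{j_d}(x_d)$, for $\mathbf j\in\{0,\ldots,q-1\}^{d-1}$, form a basis of $\OO[G_0]$ over $\OO$. Regard the elements of $\OO[G_0]$ as functions on the set of $(d-1)$-tuples of $q$-th roots of unity. Each $\rho(\nu_q(g))$ takes only the values $0$ and $q$, so every $f=\sum f_{\mathbf j}P_{\mathbf j}\in\rho(K)$ has all its values in $q\OO$. The matrix of values of the functions $P_{\mathbf j}/\prod_iP_{j_i}(\zeta^{j_i})$ is a tensor product of unitriangular matrices over $\OO$, so it is invertible over $\OO$. Hence $v(f_{\mathbf j})\ge k-\sum_iw_{j_i}$ for every $\mathbf j$.

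On the other hand, $\rho(K)$ contains $\nu_q(\zeta^{-a}x_i)$ for every $a$ and every $i\ge2$. This function of $x_i$ equals $q$ at $\zeta^a$ and vanishes at the other roots of unity. So $\rho(K)$ contains every polynomial in $x_i$ with values in $q\OO$, and in particular it contains $\frac q{P_j(\zeta^j)}P_j(x_i)$. Since $\rho(K)$ is an ideal, the class of $P_{\mathbf j}$ modulo $\rho(K)$ is annihilated by an element of $\OO$ of valuation $k-\max_iw_{j_i}$.

The last two paragraphs show that
$$\frac1{q^{d-1}}\sum_{\mathbf j}\max\Big\{0,\,k-\sum_iw_{j_i}\Big\}\le\mu(q)\le\frac1{q^{d-1}}\sum_{\mathbf j}\Big(k-\max_iw_{j_i}\Big).$$
The integral of $\max\{0,1-\sum u_i\}$ over $[0,1]^{d-1}$ is $1/d!$, and the integral of $1-\max u_i$ is $1/d$. The lemma follows from (\ref{linear}).
\end{proof}

\begin{prop}\label{ellbounds}
Let $\delta=\min\{1,k/p\}$. Then
$$\frac k{d!}-O(\delta)\le\frac{\ell(d,q)}{q^d}\le\frac kd+O(\delta).$$
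\end{prop}
\begin{proof}
We prove the inequalities first with error $O(k/p)$ and then with error $O(1)$.

The kernel of $\rho$ is a free $\Z_p$-module of rank $q^d/p$, and $\Lambda(d,q)$ is annihilated by $q$. Hence
$$0\le\ell(d,q)-e\,q^{d-1}\mu(q)\le kq^d/p.$$
Since $e\,q^{d-1}=(1-1/p)q^d$, Lemma \ref{chart} gives the inequalities with error $O(k/p)$.

Let $E=G[p]$. For an idempotent $\epsilon\in\Q[E]$ put $\eta(\epsilon)=\log_p|\epsilon\Z_p[G]:\epsilon K|$. Suppose that $\epsilon$ is a sum of orthogonal idempotents $\epsilon_i\in\Q[E]$. Since $p^d\epsilon_i\in\Z[E]$, for $Y=\Z_p[G]$ and for $Y=K$ we have
$$p^d\bigoplus_i\epsilon_iY\subseteq\epsilon Y\subseteq\bigoplus_i\epsilon_iY.$$
These lattices have rank at most $q^d$, so
\begin{equation}\label{blocks}
\Big|\eta(\epsilon)-\sum_i\eta(\epsilon_i)\Big|\le d\,q^d.
\end{equation}

The primitive idempotents of $\Q[E]$ are $\epsilon_0=S_E/p^d$ and the elements $\epsilon_B=S_B/p^{d-1}-\epsilon_0$, where $B$ runs over the $\frac{p^d-1}{p-1}$ subgroups of index $p$ in $E$. The automorphisms of $G$ preserve $K$ and permute these subgroups transitively. So all the numbers $\eta(\epsilon_B)$ have a common value $\beta$.

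The ring $\epsilon_0\Z_p[G]$ is $\Z_p[G/E]$, and the image of $\nu_q(g)$ in it is $p\,\nu_{q/p}(g)$. Therefore $\eta(\epsilon_0)=\ell(d,q/p)+(q/p)^d$, with the convention $\ell(d,1)=0$. Let $\epsilon'$ be the sum of the $p^{d-1}$ idempotents $\epsilon_B$ with $x_1^{q/p}\notin B$. Then $\epsilon'=1-\nu_p(x_1^{q/p})/p$, and multiplication by $\epsilon'$ has the same kernel as $\rho$. Therefore $\eta(\epsilon')=e\,q^{d-1}\mu(q)$.

Applying (\ref{blocks}) to $1$ and to $\epsilon'$ we obtain
$$\ell(d,q)-\ell(d,q/p)=\frac{p^d-1}{p-1}\,\beta+O(q^d),\qquad e\,q^{d-1}\mu(q)=p^{d-1}\beta+O(q^d).$$
The ratio of the two coefficients of $\beta$ is less than $2$. Eliminating $\beta$ gives
$$\ell(d,q)-\ell(d,q/p)=\big(q^d-(q/p)^d\big)\mu(q)+O(q^d).$$
Add these equations for $p,p^2,\ldots,p^k$ in place of $q$. Since
$$\sum_{j=1}^kj\big(p^{jd}-p^{(j-1)d}\big)=kq^d+O(q^d),$$
Lemma \ref{chart} gives the inequalities with error $O(1)$.
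\end{proof}

\begin{teo}\label{exponent}
Let $d\ge2$. For all $n\ge 2$,
$$\frac{d-1}{d!}\log n-O\big(\sqrt{\log n}\big)\le\frac{\log|M(d,n)|}{n^d}\le\frac{d-1}{d}\log n+O\big(\sqrt{\log n}\big).$$
The constant $\frac{d-1}{d!}$ cannot be improved.
\end{teo}
\begin{proof}
By Proposition \ref{reduction},
$$\frac{\log|\Lambda(d,n)|}{n^d}=\sum_q\frac{\ell(d,q)}{q^d}\log p,$$
where $q=p^k$ runs over the prime powers in the factorization of $n$. We apply Proposition \ref{ellbounds} to each term. The main terms add up to $\frac1{d!}\log n$ and to $\frac1d\log n$. By Chebyshev's estimate, for any $y>0$ the errors add up to at most a constant times
$$\sum_q\min\{1,k/p\}\log p\le\sum_{p\le y}\log p+\frac{\log n}y=O\Big(y+\frac{\log n}y\Big).$$
Take $y=\sqrt{\log n}$ and use Lemma \ref{compare}. For the last assertion let $n=p$ be prime. By Corollary \ref{prime} and Lemma \ref{compare}, $\log|M(d,p)|$ is asymptotic to $\frac{d-1}{d!}p^d\log p$.
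\end{proof}

For $d=2$ both constants are $\frac12$, in agreement with Theorem \ref{main}. For larger $d$ our results leave the following open.

\begin{ques}
Let $d\ge3$. Is $\log|M(d,n)|$ asymptotic to $\frac{d-1}{d!}n^d\log n$ as $n\to\infty$?
\end{ques}

\section*{List of symbols}

\begin{tabular}{ll}
$M(d,n)$ & the group $F/F''F^n$, with $F$ free of rank $d$\\
$G=G(d,n)$ & the group $F/F'F^n\simeq(\Z/n)^d$\\
$G[m]$ & the subgroup $\{g\in G\mid g^m=1\}$\\
$F_H$, $S_H$ & the preimage of $H\le G$ in $F$ and the sum of the elements of $H$\\
$\nu_m(g)$ & $1+g+\ldots+g^{m-1}$\\
$C$, $A=A(d,n)$ & the $1$-chains and the cycles of the Cayley graph $\Gamma$ of $G$\\
$c(w)$ & the chain of the curve traced by $w\in F$\\
$T_E(X)$ & $\sum_H\frac{m}{|H|}X^H$, over the cyclic $H\le E$, with $m$ the exponent of $E$\\
$K$, $\Lambda(d,n)$ & the cyclotomic ideal and the ring $\Z[G]/K$\\
$\ell(d,q)$ & $\log_p|\Lambda(d,q)|$\\
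$I_t$ & the ideal generated by the elements $g^t-1$
\end{tabular}

\end{document}
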